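\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vA}{\mathcal A}
\newcommand{\vB}{\mathcal B}
\newcommand{\vD}{\mathcal D}
\newcommand{\vDc}{\mathcal D_{\mathrm c}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\Ql}{Q_{\mathrm{loc}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\as}{\mathrm{as}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\slim}{s-lim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
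\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[$N$-body Stark operators with hard cores]{Spectral and scattering theory for $N$-body Stark operators with hard cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $N$-body Stark Hamiltonians whose pair interactions may have hard cores, arbitrarily strong repulsive singularities and form-small attractive ones. The tails are merely measurable and of order $|y|^{-1/2-\epsilon}$. For particles in dimension at least two, under a unique continuation condition, we prove Rellich's theorem, Besov space resolvent bounds at every energy, and asymptotic completeness. For bounded potentials the results hold in all dimensions. The proofs combine a weighted commutator built from Graf's vector field with Carleman estimates for planar weights, which are placed where a solution decays most slowly.
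\end{abstract}

\allowdisplaybreaks
\maketitle
\tableofcontents

\section{Introduction}

Consider $N$ particles in $\R^d$, with masses $m_i$ and charges $q_i$, in a constant electric field $\mathcal E\neq0$. Their Hamiltonian is
\begin{equation}\label{eq:particles}
H=\sum_{i=1}^N\Bigl(-\frac1{2m_i}\Delta_{x_i}-q_i\mathcal E\cdot x_i\Bigr)+\sum_{i<j}v_{ij}(x_i-x_j).
\end{equation}
The field pulls apart any two particles with different charge-to-mass ratios. So one expects that such particles never form a bound state, and that their interaction can be dropped at large times. For $d\ge2$ neither statement should depend on the form of the interaction at short distances, unless it encloses the particles.

We prove both statements for every $N$. At infinity we assume only that $v_{ij}(y)=O(|y|^{-1/2-\epsilon})$, and no derivative of the potentials is used anywhere. Hard spheres, square wells, Lennard-Jones potentials and Coulomb potentials are all included. Our main results are Rellich's theorem, LAP (\emph{Limiting Absorption Principle}) bounds in Besov spaces, and asymptotic completeness.

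For one particle the short-range theory goes back to \cite{AvH,He,Yaj}, and Rellich's theorem and the LAP bounds were obtained in sharp form in \cite{AIIS1}. For many particles, absence of bound states and absolute continuity were established by Sigal \cite{Si}, Tamura \cite{Ta2}, Skibsted \cite{Sk} and Herbst--M{\o}ller--Skibsted \cite{HMS1}. Asymptotic completeness is due to Tamura \cite{Ta1}, Adachi--Tamura \cite{AT1,AT2} and Herbst--M{\o}ller--Skibsted \cite{HMS2}. These many-body results use derivatives of the potentials, and they admit local singularities of at most Coulomb type. Without the field such local restrictions have been removed: see Griesemer \cite{Gri} for completeness with singular potentials and hard cores, and \cite{IS1,AIIS2} for the spectral theory. To our knowledge the corresponding Stark problem has remained open, even for hard spheres. On the other hand, \cite{AT1,AT2,HMS2} also treat differentiable long-range tails, which require modified wave operators. We do not consider those.

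Hard cores cause two difficulties that are specific to the Stark problem. First, the momentum along the field, which is the usual conjugate operator, does not respect the boundary condition. Neither do the exponential weights of the one-body theory. Second, the kinetic energy is unbounded on an energy shell. Thus subsystems collide at arbitrarily high energies, where a non-convex core can be strongly trapping.

Our resolvent bounds use the weighted commutator scheme of \cite{IS2,AIIS1}, here with Graf's vector field \cite{Gra}. The commutator controls only the gradient of a solution. We recover the solution itself by an induction that needs no high-energy information on subsystems. The main new argument is the proof of Rellich's theorem. As in Froese--Herbst \cite{FH}, we rule out all possible rates of decay, but we do it locally. We find a point where a decay bound is saturated, and we test the solution there against a weight depending on one linear coordinate along the collision plane through that point. Such a weight does not see the collisions. In the classically forbidden region the coordinate has to be tilted inside the collision plane, and this is the only place where $d\ge2$ is used.

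Section~\ref{sec:results} contains the hypotheses and the theorems. In Section~\ref{sec:comm} we construct $H$ and compute the commutator. Rellich's theorem is proved in Section~\ref{sec:rellich}, the LAP bounds in Section~\ref{sec:lap}, and asymptotic completeness in Section~\ref{sec:ac}.

\section{Setting and results}\label{sec:results}

Let $X$ be a finite-dimensional real inner product space with unit sphere $S$. Let $\{X_a\}_{a\in\vA}$ be a finite family of distinct subspaces, the \emph{collision planes}, which is closed under intersection and contains $\{0\}$ and $X=X_{a_{\min}}$. We put $X^a=X_a^\perp$ and decompose $x=x^a+x_a$ accordingly. We write $a\subset b$ if $X_a\supset X_b$. The smallest collision plane containing $x$ is denoted by $X_{b(x)}$. We fix a field $E\in X\setminus\{0\}$.

For each $a\ne a_{\min}$ we are given a compact, possibly empty, \emph{hard core} $K_a\subset X^a$ and a real function $V_a\in L^1_{\mathrm{loc}}(X^a\setminus K_a)$, with positive and negative parts $V_{a,\pm}$.

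\begin{cond}\label{cond:V}
There exist $\epsilon\in(0,1/2]$ and $R_0,C>0$ such that for all $a\neq a_{\min}$:
\begin{enumerate}[(1)]
\item $K_a\subset\{|y|<R_0\}$, and $|V_a(y)|\le C|y|^{-1/2-\epsilon}$ for $|y|\ge R_0$;
\item for every $\eta>0$ there exists $C_\eta>0$ such that
\[
\int V_{a,-}|u|^2\le\eta\|\nabla u\|^2+C_\eta\|u\|^2\quad\text{for }u\in\Cc(X^a\setminus K_a).
\]
\end{enumerate}
\end{cond}

Set
\[
\Omega=\{x\in X\mid x^a\notin K_a\text{ for all }a\},\quad V=\sum_aV_a(x^a),\quad V_+=\sum_aV_{a,+}(x^a).
\]
Functions on $\Omega$ are always extended by zero to $X$. Let $Q$ be the closure of $\Cc(\Omega)$ in the norm $(\|u\|_{H^1}^2+\int V_+|u|^2)^{1/2}$. Let $\Ql$ be the space of $u$ such that $\zeta u\in Q$ for all $\zeta\in\Cc(X)$. The expression
\[
H=-\tfrac12\Delta-E\cdot x+V
\]
maps $\Ql$ to distributions on $\Omega$. We show in Lemma~\ref{lem:sa} that it is self-adjoint on
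\[
\vD(H)=\{u\in L^2(\Omega)\cap\Ql\mid Hu\in L^2(\Omega)\}.
\]

For $b\in\vA$ let $H_b$, acting in $L^2(\Omega_b)$, be the operator obtained by keeping only the cores and potentials with $a\subset b$. The same interactions, together with the planes $\{X_a\cap X^b\}_{a\subset b}$ and the field $E^b$, define the \emph{sub-Hamiltonian} $H^b$ on the space $X^b$. Note that $H^b=H$ when $X_b=\{0\}$. We have
\begin{equation}\label{eq:tensor}
H_b=H^b\otimes1+1\otimes T_b;\quad T_b=-\tfrac12\Delta_{x_b}-E_b\cdot x_b.
\end{equation}

\begin{cond}\label{cond:U}
At least one of the following holds.
\begin{enumerate}[(I)]
\item $\dim X_a-\dim X_b\neq1$ whenever $a\subset b$, and no $H^b$ with $E^b\neq0$ has an eigenfunction of bounded support.
\item All $K_a$ are empty and all $V_a$ are bounded.
\end{enumerate}
\end{cond}

\begin{remark}\label{rem:ucp}
The first half of (I) holds for particles in $\R^d$, $d\ge2$, since all dimensions are then multiples of $d$. It cannot be dropped: if $X=\R$ and $K_a=[-1,1]$, the half-line lying against the field carries eigenfunctions. The second half is a weak unique continuation property. It holds if each $V_a$ is locally bounded off $K_a$ and no subsystem has a configuration space with a bounded component. The latter is automatic if the cores are star-shaped about the origin, because the configuration spaces are then invariant under $x\mapsto tx$, $t\ge1$. Point singularities of $V_a$ may be included in $K_a$.
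\end{remark}

\begin{remark}\label{rem:inherit}
Both conditions pass to every $H^b$ with $E^b\ne0$. They also pass to every $H_b$. Indeed, $(H_b)^a=H^a$ if $a\subset b$. Otherwise $(H_b)^a$ splits off a free or a free Stark operator as in \eqref{eq:tensor}, and so has no eigenvalues.
\end{remark}

We write $r=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$, $\partial_r=\hat x\cdot\nabla$ and $\nabla_\perp=\nabla-\hat x\partial_r$. The norm of $L^2(A)$ is denoted by $\|\cdot\|_A$. The Besov spaces $\vB$ and $\vB^*$ of functions on $\Omega$ are defined by the norms
\[
\|f\|_{\vB}=\sum_{j\ge0}2^{j/4}\|f\|_{\{2^j\le r<2^{j+1}\}},\quad
\|u\|_{\vB^*}=\sup_{j\ge0}2^{-j/4}\|u\|_{\{2^j\le r<2^{j+1}\}}.
\]
The space $\vB_0^*$ consists of those $u\in\vB^*$ for which the last sequence tends to zero. We begin with \emph{Rellich's theorem}.

\begin{thm}\label{thm:rellich}
Suppose Conditions~\ref{cond:V} and \ref{cond:U}. If $\psi\in\Ql\cap\vB_0^*$ solves $(H-\lambda)\psi=0$ for some $\lambda\in\R$, then $\psi=0$. In particular $H$ has no eigenvalues.
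\end{thm}

Next come the \emph{LAP bounds}. They are uniform on half-lines of energies, which is what makes our induction work.

\begin{thm}\label{thm:lap}
Suppose Conditions~\ref{cond:V} and \ref{cond:U}, and let $\Lambda\in\R$. There exists $C>0$ such that for $\Re z\le\Lambda$, $0<|\Im z|\le1$ and $f\in\vB$ the function $u=(H-z)^{-1}f$ obeys
\[
\|u\|_{\vB^*}+\|r^{-1/2}\nabla u\|_{\vB^*}+\|r^{-3/4}\nabla_\perp u\|\le C\|f\|_{\vB}.
\]
\end{thm}

In particular $r^{-s}(H-z)^{-1}r^{-s}$ is uniformly bounded for $s>1/4$, which has the following standard consequence.

\begin{corollary}\label{cor:ac}
Under the same conditions the spectrum of $H$ is purely absolutely continuous.
\end{corollary}

Our last theorem is \emph{asymptotic completeness}. Put $H_\as=H_{b(E)}$ and $\Omega_\as=\Omega_{b(E)}$. Thus $H_\as$ retains exactly the interactions with $E^a=0$.

\begin{thm}\label{thm:ac}
Suppose Conditions~\ref{cond:V} and \ref{cond:U}. Then the wave operators
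\[
W_\pm=\slim_{t\to\pm\infty}\ee^{\ii tH}1_\Omega\,\ee^{-\ii tH_\as}\colon L^2(\Omega_\as)\to L^2(\Omega)
\]
exist and are unitary. Moreover, for all $\psi\in L^2(\Omega)$ and $\sigma>0$,
\begin{equation}\label{eq:accel}
\lim_{t\to\pm\infty}\|\ee^{-\ii tH}\psi\|_{\{|x-t^2E/2|>\sigma t^2\}}=0.
\end{equation}
\end{thm}

\begin{remark*}
The exponent $1/2$ in Condition~\ref{cond:V} is optimal. For tails $|y|^{-1/2}$ the wave operators fail to exist already for one particle \cite{Oz}.
\end{remark*}

For \eqref{eq:particles} we take $X=\R^{dN}$ with the mass metric, and $E=(q_i\mathcal E/m_i)_{i=1}^N$. Remark~\ref{rem:ucp} then gives the following application.

\begin{corollary}\label{cor:particles}
Let $d\ge2$, and suppose the ratios $q_i/m_i$ are not all equal. For each pair let the core be a closed ball about the origin, possibly of radius zero. Let $v_{ij}$ be locally bounded outside the core and satisfy Condition~\ref{cond:V}. Then \eqref{eq:particles}, with or without its center of mass removed, has purely absolutely continuous spectrum. The wave operators give a unitary equivalence with the Hamiltonian in which only the pairs with $q_i/m_i=q_j/m_j$ interact. If the ratios are distinct, this is the free Stark Hamiltonian.
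\end{corollary}

\section{Commutator computations}\label{sec:comm}

Only Condition~\ref{cond:V} is used in this section. From now on $z=\lambda+\ii\gamma$ with $\lambda\le\Lambda$ and $|\gamma|\le1$. Constants may depend on $\Lambda$, but not on $z$. We fix a non-increasing $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and we put
\[
\chi_\rho=\chi(r/\rho),\quad e(u)=\bigl(|u|^2+r^{-1}|\nabla u|^2\bigr)^{1/2}.
\]
The set of elements of $\vD(H)$ with bounded support is denoted by $\vDc(H)$.

\subsection{The Hamiltonian}

Let $u\in\Ql$ and $f=(H-z)u\in L^2_{\mathrm{loc}}(X)$. By density the equation can be tested against any element of $Q$ with bounded support. Testing against $\zeta^2u$, with $\zeta\in\Cc(X)$ real, we get
\begin{equation}\label{eq:energy}
\int\zeta^2\bigl(\tfrac12|\nabla u|^2+(V-E\cdot x-\lambda)|u|^2\bigr)=\Re\int\bar u\bigl(\zeta^2f-\zeta\nabla\zeta\cdot\nabla u\bigr).
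\end{equation}
Hence, by Condition~\ref{cond:V}(2),
\begin{equation}\label{eq:cacc}
\|\zeta\nabla u\|^2+\int(V_++\Lambda-\lambda)|\zeta u|^2\le C\int\bigl(r\zeta^2+|\nabla\zeta|^2\bigr)|u|^2+C\int\zeta^2|u||f|,
\end{equation}
where $C$ is independent of $\zeta$. Taking $\zeta=r^{-1/2}\chi_\rho$ and letting $\rho\to\infty$, we obtain
\begin{equation}\label{eq:graph}
\|e(u)\|^2\le C\|u\|^2+C\int|u||f|\quad\text{for }u\in\vD(H).
\end{equation}

\begin{lemma}\label{lem:sa}
The operator $H$ is self-adjoint, $\vDc(H)$ is a core, $\chi_\rho(H-\ii)^{-1}$ is compact, and \eqref{eq:tensor} holds. The same is true for $E=0$, and in that case $\nabla$ is $H$-bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:graph}, $\chi_\rho u\to u$ in the graph norm for $u\in\vD(H)$. Since $H$ is symmetric on $\vDc(H)$, it is symmetric.

Let $H^{(j)}$ be the semibounded operator with form domain $Q$ obtained by truncating $E\cdot x$ at $\pm j$. For $f\in L^2$ the functions $(H^{(j)}\pm\ii)^{-1}f$ are bounded in $L^2$, and they satisfy \eqref{eq:cacc} uniformly in $j$. A weak limit point $u$ lies in $L^2\cap\Ql$ and solves $(H\pm\ii)u=f$. Thus $H$ is self-adjoint.

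Compactness follows from \eqref{eq:graph} and $Q\subset H^1(X)$. The right-hand side of \eqref{eq:tensor} is essentially self-adjoint on $\vD(H^b)\otimes\mathcal S(X_b)$, where it agrees with $H_b$. Finally, if $E=0$, then \eqref{eq:cacc} holds with $r$ replaced by $1$.
\end{proof}

\subsection{Tangential vector fields}

For a smooth real vector field $W$ with Jacobian matrix $W'$ we put $D_W=W\cdot\nabla+\frac12\dv W$. Let $V_a^{\mathrm t}=V_a1_{\{|x^a|>R_0\}}$ be the tail of $V_a$, and let $\dv^a$ be the divergence in $x^a$.

\begin{lemma}\label{lem:comm}
Let $b\in\vA$, and suppose that $W^a=0$ on $\{|x^a|\le R_0\}$ for all $a\subset b$. Then for $u\in\vDc(H_b)$
\begin{align*}
2\Re\langle D_Wu,H_bu\rangle&=\int\Re(\nabla\bar u\cdot W'\nabla u)+\int\bigl(E\cdot W-\tfrac14\Delta\dv W\bigr)|u|^2\\
&\quad+\sum_{a\subset b}\int V_a^{\mathrm t}\dv^a\bigl(W^a|u|^2\bigr).
\end{align*}
\end{lemma}

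\begin{proof}
We may cut $W$ off outside a neighborhood of $\supp u$. The tails are bounded, and they contribute $\int V_a^{\mathrm t}\dv(W|u|^2)$. The divergence in $x_a$ integrates to zero, which gives the last term.

Let $q$ be the sesquilinear form of $H_b$ without the tails, and put $f_0=(H_b-\sum_{a\subset b}V_a^{\mathrm t})u$. The flow of $W$ keeps $x^a$ fixed on $\{|x^a|\le R_0\}$ and preserves the complement of this set. So the unitary group $U_t=\ee^{tD_W}$ preserves the form domain and commutes with $V_a-V_a^{\mathrm t}$. With $v=U_{-t}u$ we have
\[
\langle U_tu,f_0\rangle-\langle f_0,U_{-t}u\rangle=q(U_tu,U_tv)-q(u,v).
\]
Divide by $t$ and let $t\to0$. The left-hand side tends to $2\Re\langle D_Wu,f_0\rangle$, since $u\in H^1(X)$.

On the right the potentials $V_a-V_a^{\mathrm t}$ cancel. After a change of variables, what remains is a form in $(u,\nabla u)$ and $(v,\nabla v)$ whose coefficients are smooth in $(t,x)$ and vanish at $t=0$. Since $v\to u$ in $H^1(X)$, the limit is a continuous quadratic form on $H^1(X)$. For smooth $u$ it equals $2\Re\langle D_Wu,(-\frac12\Delta-E\cdot x)u\rangle$, and integration by parts gives the first two terms.
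\end{proof}

We use Graf's vector field \cite{Gra}, in the form stated in \cite[Section~1.1.1]{IS1} and suitably rescaled. It is a smooth vector field $w$ with the following properties:
\begin{enumerate}[(1)]
\item $w(x)-x$ is bounded together with all its derivatives;
\item $w^a=0$ on $\{|x^a|\le R_0\}$ for all $a$;
\item $w'$ is symmetric and $\xi\cdot w'\xi\ge\sum_ap_a|\xi_a|^2$, where $\{p_a\}$ is a non-negative partition of unity and $|x^a|$ is bounded on $\supp p_a$.
\end{enumerate}
Since $|\hat x\cdot\xi|\le|\xi_a|+|\xi||x^a|/|x|$, property (3) implies for complex vectors $\xi$ that
\begin{equation}\label{eq:graf}
\bar\xi\cdot w'\xi\ge|\hat x\cdot\xi|^2-Cr^{-1}|\xi|^2.
\end{equation}

\subsection{The weighted commutator}

We use powers of the weights of \cite{IS2,AIIS1}. For an integer $k\ge0$ and $\nu\ge1$ let
\[
\theta=\theta_\nu^k;\quad\theta_\nu(r)=1-(1+r/\nu)^{-\epsilon/2}.
\]
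The function $\theta_\nu$ is comparable to $\min\{1,r/\nu\}$, and $r\theta_\nu'/\theta_\nu$ is comparable to $(1+r/\nu)^{-\epsilon/2}$. Uniformly in $\nu$ we have $0<\theta\le1$, $\theta'\ge0$ and $|\theta^{(l)}|\le C_lr^{-l}\theta$. For $k\ge1$ we also have
\begin{equation}\label{eq:theta}
\theta\le(r/\nu)^k,\quad\theta'\ge cr^{-1-\epsilon/2}\theta,\quad\theta'\ge c/\nu\ \text{ on }[\nu,2\nu],
\end{equation}
and $\theta'$ varies by a bounded factor on every interval $[R,16R]$.

\begin{lemma}\label{lem:weighted}
Fix $k\ge0$. Uniformly in $\nu\ge1$ and $u\in\vDc(H)$, with $f=(H-z)u$,
\[
\int r^{-3/2}\theta|\nabla_\perp u|^2+\int r^{-1/2}\theta'|\nabla u|^2\le C\int r^{-1/2-\epsilon}\theta\,e(u)^2+C\int e(u)|f|.
\]
\end{lemma}

\begin{proof}
We call a term \emph{admissible} if its modulus is bounded by the right-hand side. We apply Lemma~\ref{lem:comm} to $H$ with
\[
W=\varphi w;\quad\varphi=r^{-3/2}\theta.
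\]

We have $|D_Wu|\le Ce(u)$, and $\langle D_Wu,u\rangle$ is purely imaginary. Also $|\gamma|\|u\|^2=|\Im\langle u,f\rangle|$, so \eqref{eq:graph} gives $|\gamma|\|e(u)\|^2\le C\int|u||f|$. Hence $2\Re\langle D_Wu,Hu\rangle$ is admissible.

Next, $\Delta\dv W$, $\dv^aW^a$ and $E\cdot W-\varphi E\cdot x$ are all $O(\varphi)$, and $|V_a^{\mathrm t}W^a|\le C\varphi r^{1/2-\epsilon}$. These give admissible terms. By \eqref{eq:graf} and $w=r\hat x+O(1)$,
\[
\Re(\nabla\bar u\cdot W'\nabla u)\ge(\varphi+r\varphi')|\partial_ru|^2-C\varphi r^{-1}|\nabla u|^2,
\]
where $\varphi+r\varphi'=-\frac12\varphi+r^{-1/2}\theta'$. By \eqref{eq:energy} with $\zeta^2=\varphi$ near $\supp u$, the integral $\int\varphi E\cdot x|u|^2$ equals $\int\varphi(\frac12|\nabla u|^2+(V-\lambda)|u|^2)$ up to admissible terms. Since $-\lambda\ge-\Lambda$, we conclude that
\[
\tfrac12\int\varphi|\nabla_\perp u|^2+\int r^{-1/2}\theta'|\partial_ru|^2-\sum_a\int\varphi V_{a,-}|u|^2
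\]
is bounded above by an admissible term.

On $\{|x^a|\le2R_0\}$ we have $|\nabla_{x^a}u|\le|\nabla_\perp u|+Cr^{-1}|\nabla u|$. So Condition~\ref{cond:V}(2), applied to $\chi(|x^a|/R_0)\varphi^{1/2}u$, gives for any $\eta>0$
\[
\int\varphi V_{a,-}|u|^2\le\eta\int\varphi|\nabla_\perp u|^2+C_\eta\int\varphi\,e(u)^2.
\]
We take $\eta$ small. The lemma follows because $r^{-1/2}\theta'\le C\varphi$.
\end{proof}

\section{Rellich's theorem}\label{sec:rellich}

Conditions~\ref{cond:V} and \ref{cond:U} are in force for the rest of the paper. We prove Theorems~\ref{thm:rellich} and \ref{thm:lap} together, by induction on $\dim X$. Thus in this section and the next we assume Theorem~\ref{thm:lap} for all systems on spaces of smaller dimension. This hypothesis is used only in Lemma~\ref{lem:sub}, which is void when $\dim X=1$.

Theorem~\ref{thm:rellich} follows from two propositions. The first will also be used in Section~\ref{sec:lap}.

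\begin{proposition}\label{prop:key}
For each integer $k\ge1$ there exist $C,R_1>0$ with the following property. If $u\in\Ql\cap\vB_0^*$ and $f=(H-z)u\in\vB$, then $e(u)\in\vB_0^*$, and for all $\nu\ge1$
\begin{align*}
&\nu^{-1/2}\|e(u)\|^2_{\{\nu\le r\le2\nu\}}+\int r^{-3/2}\theta_\nu^k|\nabla_\perp u|^2\\
&\quad\le C\bigl(\|e(u)\|_{\vB^*}\|f\|_{\vB}+\|f\|_{\vB}^2+\nu^{-k}\|u\|^2_{\{r\le R_1\}}\bigr).
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:rapid}
If $\psi\in\Ql$ solves $(H-\lambda)\psi=0$ and $r^k\psi\in L^2$ for all $k$, then $\psi=0$.
\end{proposition}

Indeed, Proposition~\ref{prop:key} with $f=0$ shows that a solution in $\vB_0^*$ has the decay required in Proposition~\ref{prop:rapid}.

\subsection{A priori bounds}

Let
\[
\vA_0=\{a\in\vA\mid X_a\neq\{0\},\ E_a=0\},\quad\Sigma=\{E_a/|E_a|\mid a\in\vA,\ E_a\ne0\}.
\]
The planes $X_a$ with $a\in\vA_0$ describe clusters which the field does not accelerate, such as two neutral atoms. Near these planes we use the induction hypothesis.

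\begin{lemma}\label{lem:sub}
Let $b\in\vA_0$, and let $G$ be a bounded real function on $X_b$ with $\lambda+\sup G\le\Lambda$. If $\rho\ge1$ and $v\in\vD(H_b)$ is supported in $\{|x^b|\le\rho\}$, then
\[
\|v\|^2\le C\rho\,\|(H_b-\lambda-G)v\|^2,
\]
where $C$ depends on $\Lambda$ but not on $\lambda$, $G$ or $\rho$.
\end{lemma}

\begin{proof}
Let $P=1_{\{|x^b|\le\rho\}}$. Since $E^b=E\ne0$ and $\dim X^b<\dim X$, Theorem~\ref{thm:lap} applies to $H^b$. It gives $\|P(H^b-z')^{-1}P\|\le C\rho^{1/2}$ for $\Re z'\le\Lambda$ and $0<|\Im z'|\le1$. By \eqref{eq:tensor} and the spectral theorem for $T_b-G\ge-\sup G$, the same bound holds for $P(H_b-G-\lambda-\ii\gamma)^{-1}P$, $0<\gamma\le1$. Apply this operator to $(H_b-G-\lambda-\ii\gamma)v$ and let $\gamma\to0$.
\end{proof}

For $\omega\in S$ fix $\eta_\omega\in(0,1/2]$ so small that the cap $\{y\in S\mid|y-\omega|\le\eta_\omega\}$ meets no $X_a$ with $a\not\subset b(\omega)$. For $\eta\le\eta_\omega$ set
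\[
\Gamma_{\eta,R}=\{x\mid|\hat x-\omega|<\eta,\ R/2\le|x|\le4R\}.
\]
We shall often use the following observation. Let $L$ be fixed and $R$ large, and let $v$ have bounded support on which $|x^a|\ge R/L$ for all $a\not\subset b$. Then $v\in\vD(H)$ if and only if $v\in\vD(H_b)$, and
\begin{equation}\label{eq:local}
\|(H-H_b)v\|\le CR^{-1/2-\epsilon}\|v\|.
\end{equation}

The second part of the next lemma is needed only in Section~\ref{sec:ac}.

\begin{lemma}\label{lem:cone}
Let $\omega\in S$. For large $R$ and $v\in\vD(H)$ supported in $\Gamma_{\eta_\omega,R}$,
\begin{equation}\label{eq:cone1}
\|v\|^2\le CR\|(H-z)v\|^2.
\end{equation}
If $\omega\notin\Sigma$, then for small $\eta>0$, $R\ge R_\eta$ and $v\in\vD(H)$ supported in $\Gamma_{\eta,R}$,
\begin{equation}\label{eq:cone2}
\|v\|^2\le C\eta R\|(H-z)v\|^2+C(\eta R)^{-1}\|\nabla_\perp v\|^2,
\end{equation}
where $C$ is independent of $\eta$.
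\end{lemma}

\begin{proof}
Let $b=b(\omega)$ and $f_b=(H_b-\lambda)v$. By \eqref{eq:local} and $\|(H-\lambda)v\|\le\|(H-z)v\|$, it suffices to prove both bounds with $f_b$ in place of $(H-z)v$. If $E_b=0$, they follow from Lemma~\ref{lem:sub} with $G=0$ and $\rho=4\eta R$.

Let $E_b\ne0$. Lemma~\ref{lem:comm} for a constant field $\xi\in X_b$, and \eqref{eq:cacc}, give
\[
(E\cdot\xi)\|v\|^2\le2\|\xi\cdot\nabla v\|\|f_b\|,\quad\|\nabla v\|\le C\bigl(R^{1/2}\|v\|+R^{-1/2}\|f_b\|\bigr).
\]
The choice $\xi=E_b$ yields \eqref{eq:cone1}, and hence $\|\nabla v\|\le CR\|f_b\|$.

Now let $\omega\notin\Sigma$ and $\xi=E_b-(E\cdot\omega)\omega$. Then $E\cdot\xi=|\xi|^2$ and $\xi\perp\omega$, so that $|\xi\cdot\nabla v|\le|\xi|(|\nabla_\perp v|+\eta|\nabla v|)$. If $\xi\ne0$, this gives \eqref{eq:cone2}. If $\xi=0$, then $E\cdot\omega<0$. In this case $\langle v,f_b\rangle\ge cR\|v\|^2$ for small $\eta$ and large $R$, which again implies \eqref{eq:cone2}.
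\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
First let $u\in\vDc(H)$. We cover $S$ by finitely many caps and apply \eqref{eq:cone1} to the functions $\zeta_l(x/R)u$, where $\{\zeta_l\}$ is a fixed partition of unity on $\{3/4\le|x|\le2\}$. This gives
\begin{equation}\label{eq:shell}
\|u\|^2_{\{R\le r\le2R\}}\le C\int_{R/2\le r\le8R}\bigl(r|f|^2+r^{-1}|\nabla u|^2+r^{-3}|u|^2\bigr)
\end{equation}
for large $R$. For bounded $R\ge1$ the inequality is trivial because of the last term.

We multiply \eqref{eq:shell} by $R^{1/2}\theta'(R)$, sum over $R=2^j$, and use Lemma~\ref{lem:weighted}. Since $\int r^{1/2}|f|^2\le C\|f\|_{\vB}^2$, we find
\begin{align*}
&\int r^{1/2}\theta'e(u)^2+\int r^{-3/2}\theta|\nabla_\perp u|^2\\
&\quad\le C\int r^{-1/2-\epsilon}\theta\,e(u)^2+C\|e(u)\|_{\vB^*}\|f\|_{\vB}+C\|f\|_{\vB}^2.
\end{align*}
By \eqref{eq:theta} there is $R_1$, independent of $\nu$, such that the part $r\ge R_1/2$ of the integral on the right is absorbed on the left. By \eqref{eq:theta} and \eqref{eq:cacc} the remaining part is at most $C\nu^{-k}(\|u\|^2_{\{r\le R_1\}}+\|f\|^2)$. The last bound of \eqref{eq:theta} now gives the assertion.

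For general $u$, \eqref{eq:cacc} shows that $e(u)\in\vB_0^*$. Consequently
\[
\|[H,\chi_\rho]u\|_{\vB}\le C\rho^{-1/4}\|e(u)\|_{\{\rho\le r\le2\rho\}}\to0\quad\text{as }\rho\to\infty.
\]
We apply the estimate to $\chi_\rho u$, note that $e(\chi_\rho u)\le Ce(u)$, and use Fatou's lemma.
\end{proof}

\subsection{Planar Carleman estimates}

For the rest of the section $\lambda$ is fixed. In the next lemma $g$ and its derivatives are evaluated at $n\cdot x$.

\begin{lemma}\label{lem:carleman}
Fix $L\ge1$. Let $R$ be large, $\tau\ge L^3/R$, $b\in\vA$ and $n\in X_b\cap S$. Let $u\in\vDc(H)$, and let $g$ be smooth and real. Suppose that on $\supp u$
\[
|x^a|\ge R/L\ \ (a\not\subset b),\quad g'\ge\tau/L,\quad|g^{(l)}|\le L\tau R^{1-l}\ \ (1\le l\le4).
\]
Then $v=\ee^gu$ satisfies, with $C=C(L)$,
\begin{align*}
2\|\ee^g(H-\lambda)u\|^2&\ge\|(H_b-\lambda-\tfrac12g'^2)v\|^2+\int B|v|^2;\\
B&=g'(g'g''+E\cdot n)-C\tau^2R^{-2}-CR^{-1-2\epsilon}.
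\end{align*}
\end{lemma}

\begin{proof}
Let $W=g'n$. Then $\ee^g(H_b-\lambda)u=(H_b-\lambda-\frac12g'^2)v+D_Wv$, and $W^a\equiv0$ for all $a\subset b$. We expand the square and compute the cross term by Lemma~\ref{lem:comm}:
\begin{align}\label{eq:square}
\begin{split}
\|\ee^g(H_b-\lambda)u\|^2&=\|(H_b-\lambda-\tfrac12g'^2)v\|^2+\int(g'^2+g'')|n\cdot\nabla v|^2\\
&\quad+\int\bigl(g'^2g''+g'E\cdot n-\tfrac14g''^2-\tfrac12g'g'''-\tfrac14g''''\bigr)|v|^2.
\end{split}
\end{align}
Since $\tau R\ge L^3$, we have $g'^2+g''\ge0$, and the last three terms in the bracket are $O(\tau^2R^{-2})$. It remains to use \eqref{eq:local}.
\end{proof}

Now let $\psi\in\vD(H)$ be a solution of $(H-\lambda)\psi=0$ with unbounded support, and put
\[
\mu(R)=\|\psi\|_{\{|x|\ge R\}}>0.
\]
Let $h(t)$ be one of the functions $\log t$, $t-1$ and $t^{3/2}-1$. A \emph{contact at $\omega\in S$ with profile $h$} consists of sequences $R_j\to\infty$, $s_j\to\infty$ and $M_j>0$ such that
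\begin{align}
\mu(tR_j)&\le M_j\ee^{-s_j(h(t)+o(1))}&&\text{for each }t>0,\label{eq:upper}\\
\|\psi\|_{R_jO}&\ge M_j\ee^{-o(s_j)}&&\text{for each neighborhood $O$ of }\omega,\label{eq:lower}
\end{align}
and such that the following limit exists in $[0,\infty]$:
\[
\kappa=\lim_{j\to\infty}\kappa_j;\quad\kappa_j=h'(1)^2\tau_j^2/(2R_j),\quad\tau_j=s_j/R_j.
\]
The number $\kappa$ compares the square of the local decay rate with the Stark potential.

\begin{remark}\label{rem:contact}
If \eqref{eq:upper} holds with $M_j=\mu(R_j)$, then a subsequence is a contact at some $\omega$. To see this, rescale the probability measures $M_j^{-2}1_{\{|x|\ge R_j\}}|\psi|^2\,\mathrm dx$ by $R_j^{-1}$. They concentrate on $S$ by \eqref{eq:upper}, and any $\omega$ in the support of a weak limit will do.
\end{remark}

\begin{lemma}\label{lem:contact}
Every contact has the following properties.
\begin{enumerate}[(1)]
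\item $\kappa+E\cdot\omega\ge0$.
\item If $\kappa=0$, then $b(\omega)\in\vA_0$ and $\tau_j\to\infty$.
\item If $h(t)=t^{3/2}-1$ and $\dim X_{b(\omega)}\ge2$, then $\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $b=b(\omega)$ and often drop the index $j$.

\smallskip\noindent\textit{Step 1.}
Let $O$ be a bounded open neighborhood of $\omega$ with $0\notin\overline O$. Let $\Phi$ be smooth near $\overline O$, with
\begin{equation}\label{eq:barrier}
\Phi(y)-h(|y|)<\Phi(\omega)\quad\text{for }y\in\partial O,
\end{equation}
and put $F=s\Phi(\cdot/R)$. We claim that no estimate
\begin{equation}\label{eq:forbidden}
\|\ee^Fu\|^2\le CR\|\ee^F(H-\lambda)u\|^2\quad\text{for }u\in\vDc(H),\ \supp u\subset RO,
\end{equation}
can hold for all large $j$.

Choose $\zeta\in\Cc(O)$, equal to $1$ near $\omega$, and $c>0$ such that $\Phi-h(|\cdot|)\le\Phi(\omega)-3c$ on $\supp\nabla\zeta$. Cover $\supp\nabla\zeta$ by finitely many balls, so small that $\sup\Phi-\inf h(|\cdot|)\le\Phi(\omega)-2c$ on each doubled ball. After dilation by $R$, \eqref{eq:cacc} bounds the norm of $\nabla\psi$ on a ball by $CR^{1/2}$ times the norm of $\psi$ on the doubled ball. For $u=\zeta(\cdot/R)\psi$ we therefore get from \eqref{eq:upper}
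\[
R^{1/2}\|\ee^F(H-\lambda)u\|\le CM\ee^{s(\Phi(\omega)-2c+o(1))}.
\]
On the other hand, $\|\ee^Fu\|\ge M\ee^{s(\Phi(\omega)-c)}$ for large $j$ by \eqref{eq:lower}. This proves the claim. For each assertion we now assume that it fails, and we construct $O$ and $\Phi$ satisfying \eqref{eq:barrier} and \eqref{eq:forbidden}.

\smallskip\noindent\textit{Step 2.}
Suppose $\kappa+E\cdot\omega<0$. Take $\Phi(y)=h(|y|)-|y-\omega|^2$, and let $O$ be a small ball about $\omega$. Then \eqref{eq:barrier} holds, and $E\cdot x+\frac12|\nabla F|^2\le-cR$ on $RO$. For $v=\ee^Fu$ this gives
\[
\Re\langle v,\ee^F(H-\lambda)u\rangle=\langle v,(H-\lambda-\tfrac12|\nabla F|^2)v\rangle\ge(cR-C)\|v\|^2.
\]
Hence \eqref{eq:forbidden} holds, and (1) is proved.

\smallskip\noindent\textit{Step 3.}
Suppose $\kappa=0$. Let $O$ be the ball about $\omega$ of small radius $\eta$, and let
\[
\Phi(y)=h(n\cdot y)-(n\cdot y-1)^2;\quad n\in X_b\cap S.
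\]
For $n=\omega$ we have $\Phi(y)-h(|y|)<0=\Phi(\omega)$ on $\overline O\setminus\{\omega\}$. So \eqref{eq:barrier} holds for all $n$ close to $\omega$. Lemma~\ref{lem:carleman} applies to $F=g(n\cdot x)$, with $L$ independent of small $\eta$, and $g'g''=O(\tau^2/R)=o(1)$.

If $E_b\ne0$, let $n$ be the direction of $\omega+\delta E_b$ with $\delta>0$ small. Since $E\cdot\omega\ge0$ by (1), we have $E\cdot n>0$. Then $B\ge c\tau=cs/R$ for large $j$, and \eqref{eq:forbidden} follows. Therefore $E_b=0$.

Suppose next that $\tau_j$ has a bounded subsequence. We pass to it and take $n=\omega$. Then $E\cdot n=0$ and $B\ge-C_1/R$. Since $g'^2$ is a bounded function of $x_b$ and $|x^b|\le\eta R$ on $RO$, Lemma~\ref{lem:sub} gives
\[
\|(H_b-\lambda-\tfrac12g'^2)v\|^2\ge(C_2\eta R)^{-1}\|v\|^2.
\]
The constants $C_1$ and $C_2$ do not depend on $\eta$. For small $\eta$ we obtain \eqref{eq:forbidden}, and (2) is proved.

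\smallskip\noindent\textit{Step 4.}
Under the hypotheses of (3), suppose $\kappa>0$. There are $n\in X_b\cap S$ arbitrarily close to $\omega$ with
\begin{equation}\label{eq:tilt}
\kappa+E\cdot n>0.
\end{equation}
Indeed, by (1) we can take $n=\omega$ unless $E\cdot\omega=-\kappa$. In that case we use $\dim X_b\ge2$ to pick a unit vector $\xi\in X_b$ with $\xi\perp\omega$ and $E\cdot\xi\ge0$. Then $n=\omega\cos\delta+\xi\sin\delta$ satisfies $E\cdot n\ge-\kappa\cos\delta>-\kappa$ for small $\delta>0$.

Put $\eta=\eta_\omega$ and $t_0=\eta^2/16$, and let
\[
\Phi(y)=\beta(n\cdot y+t_0)^{3/2}-1,\quad O=\{y\mid|\hat y-\omega|<\eta,\ 1/4<|y|<T\}.
\]
Note that $(1+t_0)^{3/2}-1\ge3t_0/2$. So we can fix $n$ as in \eqref{eq:tilt}, and then $\beta\in(0,1)$, such that
\[
|n-\omega|\le\eta^2/4,\quad\Phi(\omega)>t_0,\quad\beta^2\kappa+E\cdot n>0.
\]
Finally we fix $T>1$ with $\beta(T+t_0)^{3/2}\le T^{3/2}$.

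We check that $\Phi(y)-h(|y|)=\beta(n\cdot y+t_0)^{3/2}-|y|^{3/2}$ is at most $t_0$ on $\partial O$. For $|y|=T$ it is non-positive by the choice of $T$. On the lateral boundary it is non-positive because $n\cdot y+t_0\le(1-\eta^2/4)|y|+t_0\le|y|$. For $|y|=1/4$ it is at most $\frac32t_0(\frac14+t_0)^{1/2}\le t_0$. Thus \eqref{eq:barrier} holds.

In Lemma~\ref{lem:carleman} we now have $g'g''=\beta^2\kappa_j$ and $\tau R^{-2}=o(1+\kappa_j)$. Hence $B\ge c\tau(1+\kappa_j)\ge1/R$ for large $j$, also when $\kappa=\infty$. This gives \eqref{eq:forbidden}, and (3) is proved.
\end{proof}

\subsection{Absence of rapidly decaying solutions}

Lemma~\ref{lem:contact} leaves open the decay rates between $\ee^{-Kr}$ and $\ee^{-\alpha r^{3/2}}$ along the planes $X_a$, $a\in\vA_0$. To exclude these we use a norm of the type introduced by Yafaev \cite{Yaf1}. Put $\delta_a=\delta^{\dim X_a}$ for $a\in\vA_0$ and $\delta_{a_{\min}}=0$, and let
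\[
m(x)=\max_{a\in\vA_0\cup\{a_{\min}\}}m_a(x);\quad m_a(x)=(1+\delta_a)^{1/2}|x_a|.
\]
For $\delta\in(0,1)$ we have $|x|\le m(x)\le2|x|$. We fix $\delta$ so small that the next lemma holds.

\begin{lemma}\label{lem:norm}
Let $0\ne x\in X_b$ and $m(x)=m_a(x)$, where $a\in\vA_0$ or $b\in\vA_0$. Then $b\subset a$.
\end{lemma}

\begin{proof}
We may assume $|x|=1$. From $m_a(x)\ge1$ we get $|x^a|^2\le\delta_a$. Suppose that $X_{a'}=X_a\cap X_b$ is smaller than $X_a$. With $C_0$ depending only on the collision planes,
\[
|x^{a'}|^2\le C_0\bigl(|x^a|^2+|x^b|^2\bigr)\le C_0\delta_a.
\]
For small $\delta$ this forces $X_{a'}\ne\{0\}$. Hence $a'\in\vA_0$ and $\delta_a\le\delta\delta_{a'}$. It follows that $m_{a'}(x)^2\ge(1+\delta_{a'})(1-C_0\delta_a)>1+\delta_a\ge m(x)^2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rapid}]
\textit{Step 1.}
We show that $\ee^{Kr}\psi\in L^2$ for all $K$. We may assume that $\supp\psi$ is unbounded. For $s\ge1$ let $R(s)$ maximize $R^s\mu(R)$ over $R>0$. Then $R(s)\to\infty$ as $s\to\infty$, since $R(s)^s\|\psi\|\ge R^s\mu(R)$ for every $R$. Moreover $\mu(tR(s))\le t^{-s}\mu(R(s))$ for all $t>0$.

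Suppose $s/R(s)$ is bounded along a sequence $s\to\infty$. By Remark~\ref{rem:contact} we then obtain a contact with profile $\log t$, with $\kappa=0$ and with $\tau_j$ bounded. This contradicts Lemma~\ref{lem:contact}(2). Hence $R(s)=o(s)$. For fixed $K$ and large $\rho$ we conclude that
\[
\mu(\rho)\le\|\psi\|\bigl(R(K\rho)/\rho\bigr)^{K\rho}\le\|\psi\|\ee^{-K\rho}.
\]

Under Condition~\ref{cond:U}(II) this is enough. We apply \eqref{eq:square} to $\chi_\rho\psi$ with $b=a_{\min}$, $n=E/|E|$ and $g(t)=\tau t$, and let $\rho\to\infty$. We get $\tau|E|\|\ee^{\tau n\cdot x}\psi\|^2\le\|\ee^{\tau n\cdot x}V\psi\|^2$ for all $\tau>0$, so $\psi=0$.

From now on we assume Condition~\ref{cond:U}(I) and $\psi\neq0$. Then $\supp\psi$ is unbounded, and every non-zero collision plane has dimension at least two.

\smallskip\noindent\textit{Step 2.}
We show that
\[
\alpha:=\liminf_{R\to\infty}\bigl(-R^{-3/2}\log\mu(R)\bigr)=0.
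\]
If $0<\alpha<\infty$, let $R_j$ realize the lower limit, and put $s_j=\alpha R_j^{3/2}$. If $\alpha=\infty$, let $R_j$ maximize $\exp(jR^{3/2})\mu(R)$, and put $s_j=jR_j^{3/2}$; then $R_j\to\infty$ as in Step~1. In both cases \eqref{eq:upper} holds with $h(t)=t^{3/2}-1$ and $M_j=\mu(R_j)$. We obtain a contact with $\kappa=9\alpha^2/8>0$, contradicting Lemma~\ref{lem:contact}(3).

\smallskip\noindent\textit{Step 3.}
Let $\mu_1(x)$ be the norm of $\psi$ on the unit ball about $x$. By Step~2 there are points $y_j\to\infty$ and positive numbers $\sigma_j\to0$ with $\mu_1(y_j)\ge\exp(-\sigma_j|y_j|^{3/2})$. Enlarging $\sigma_j$ if necessary, we may assume that $\tau_j:=4\sigma_j|y_j|^{1/2}\to\infty$. Set
\[
g_0(t)=t-(1+t)^{1-\epsilon}\quad\text{for }t\ge0,
\]
so that $\epsilon\le g_0'\le1$. By Step~1 the function $\mu_1\exp(\tau_jg_0(m))$ attains its maximum $A_j$ at some point $x_j$. Put $R_j=m(x_j)$. For large $j$,
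\[
\tfrac12\tau_j|y_j|\le\log A_j\le\log\|\psi\|+\tau_jR_j.
\]
Hence $R_j\ge|y_j|/3$, and so $\tau_j^2/R_j\to0$. After passing to a subsequence, $m(x_j)=m_a(x_j)$ for one fixed $a$.

Suppose $a=a_{\min}$. Then $R_j=|x_j|$, and we may assume that $x_j/R_j\to\omega$. Put $M_j=\mu_1(x_j)$ and $s_j=\tau_jR_j$, so that \eqref{eq:lower} holds. By maximality,
\[
\mu_1(x)\le M_j\exp\bigl(-\tau_j(g_0(|x|)-g_0(R_j))\bigr).
\]
We square this and integrate over $|x|\ge tR_j-1$. Since $\log R_j=o(s_j)$, we obtain \eqref{eq:upper} with $h(t)=t-1$. So we have a contact with $\kappa=0$, and $b(\omega)\in\vA_0$ by Lemma~\ref{lem:contact}(2). But $m(\omega)=|\omega|$, so Lemma~\ref{lem:norm} gives $b(\omega)=a_{\min}$, which is not in $\vA_0$. Therefore $a\in\vA_0$.

\smallskip\noindent\textit{Step 4.}
Let $n\in X_a$ be the direction of $(x_j)_a$, and put $\ell(x)=(1+\delta_a)^{1/2}n\cdot x$. We again drop the index $j$ where possible. Then
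\[
E\cdot n=0,\quad\ell\le m_a\le m,\quad\ell(x_j)=R.
\]
By Lemma~\ref{lem:norm} and compactness there is $\eta>0$, independent of $j$, such that the set
\[
Z=\{y\mid1/2\le\ell(y)\le2,\ m(y)\le\ell(y)+2\eta\}
\]
has distance at least $\eta$ from every $X_b$ with $b\not\subset a$. Choose a smooth $\zeta$ supported in $Z$ and equal to $1$ on $\{3/4\le\ell\le3/2,\ m\le\ell+\eta\}$, with derivatives bounded uniformly in $j$. Put $u=\zeta(\cdot/R)\psi$ and
\[
F=g(n\cdot x)=\tau\bigl(g_0(\ell(x))-\tfrac\epsilon{48}R^{-1-\epsilon}(\ell(x)-R)^2\bigr).
\]
On $[R/2,2R]$ we have $g_0''\ge\frac\epsilon{12}R^{-1-\epsilon}$. So for large $j$, $g'\ge\tau/2$ and $g''\ge c\tau R^{-1-\epsilon}$ on $\supp u$. In Lemma~\ref{lem:carleman}, applied with $b=a$, this yields
\[
B\ge c\tau^3R^{-1-\epsilon}-C\tau^2R^{-2}-CR^{-1-2\epsilon}\ge2R^{-2}.
\]
Hence $\|\ee^Fu\|\le R\|\ee^F(H-\lambda)u\|$.

On $\supp u$ the functions $F$ and $\tau g_0(m)$ are Lipschitz with constant $C\tau$, and they agree at $x_j$. Thus $\|\ee^Fu\|\ge\ee^{-C\tau}A_j$. On the support of $\nabla\zeta(\cdot/R)$ we have either $m\ge\ell+\eta R$ or $|\ell-R|\ge R/4$, so that $F\le\tau g_0(m)-c\tau R^{1-\epsilon}$ there. We cover this support by $O(R^{\dim X})$ balls of radius $1/2$ and use \eqref{eq:cacc} on each. The result is
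\[
\ee^{-C\tau}A_j\le R\|\ee^F(H-\lambda)u\|\le CR^{1+\dim X}\exp\bigl(C\tau-c\tau R^{1-\epsilon}\bigr)A_j.
\]
This is impossible for large $j$, so $\psi=0$.
\end{proof}

\section{LAP bounds}\label{sec:lap}

We now complete the induction. The local term in Proposition~\ref{prop:key} is removed by compactness and Rellich's theorem, as in \cite{AgH,AIIS1}.

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
We use Proposition~\ref{prop:key} with $k=1$. We take the supremum over $\nu=2^j$ in the first term, and $\nu=1$ in the second. Since $\|e(u)\|_{\vB^*}$ is finite, it can be absorbed, and we get
\begin{equation}\label{eq:semi}
\|e(u)\|_{\vB^*}+\|r^{-3/4}\nabla_\perp u\|\le C\bigl(\|f\|_{\vB}+\|u\|_{\{r\le R_1\}}\bigr).
\end{equation}
So it suffices to bound the last term by $C\|f\|_{\vB}$.

Suppose this is not possible. Then there are $z_j$ as in the theorem and $u_j=(H-z_j)^{-1}f_j$ with $\|f_j\|_{\vB}\to0$ and $\|u_j\|_{\{r\le R_1\}}=1$. By \eqref{eq:semi} the sequence $e(u_j)$ is bounded in $\vB^*$. Then \eqref{eq:cacc} shows that $\Lambda-\Re z_j$ is bounded, and that $\zeta u_j$ is bounded in $Q$ for every $\zeta\in\Cc(X)$. Along a subsequence, $z_j\to z$ and $u_j\to u$ in $L^2_{\mathrm{loc}}(X)$, where
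\[
u\in\Ql,\quad(H-z)u=0,\quad\|u\|_{\{r\le R_1\}}=1.
\]
Passing to the limit in Proposition~\ref{prop:key}, we find $\|u\|^2_{\{\nu\le r\le2\nu\}}\le C\nu^{-1/2}$ for all $\nu\ge1$. Thus $u\in L^2$ is an eigenfunction of $H$, and $z$ is real. This contradicts Theorem~\ref{thm:rellich}.
\end{proof}

\section{Asymptotic completeness}\label{sec:ac}

We use two facts from the theory of smooth operators; see \cite[Theorems~XIII.30 and XIII.31]{RS} and, for the two-space form, \cite[Chapter~4]{Yaf2}. First, an $H$-bounded operator $G$ is $H$-smooth on a compact interval $I$ if
\begin{equation}\label{eq:kato}
\|G(H-z)^{-1}f\|^2\le C|\gamma|^{-1}\|f\|^2\quad\text{for }\lambda\in I,\ 0<|\gamma|\le1,\ f\in L^2.
\end{equation}
Second, let $H$ and $H'$ be self-adjoint, and let $J$ be bounded. Suppose that $HJ-JH'$ is, as a form, a finite sum of products $G^*G'$, where $G$ and $G'$ are relatively bounded and smooth on all compact intervals for $H$ and $H'$, respectively. Then $\ee^{\ii tH}J\ee^{-\ii tH'}$ and $\ee^{\ii tH'}J^*\ee^{-\ii tH}$ converge strongly as $t\to\pm\infty$.

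\subsection{Radiation estimates}

The estimate for $G_3$ below says that the system can escape only in the finitely many directions of $\Sigma$. For smooth potentials, propagation estimates of this kind were used by Tamura \cite{Ta1}.

\begin{proposition}\label{prop:smooth}
Let $s=1/4+\epsilon/2$, and let $K\subset S\setminus\Sigma$ be compact. Then
\[
G_1=r^{-s}(1,r^{-1/2}\nabla),\quad G_2=r^{-3/4}\nabla_\perp,\quad G_3=r^{-1/4}1_K(\hat x)
\]
are $H$-bounded and $H$-smooth on every compact interval.
\end{proposition}

\begin{proof}
Relative boundedness follows from \eqref{eq:graph}. We verify \eqref{eq:kato}, writing $u=(H-z)^{-1}f$. By Theorem~\ref{thm:lap},
\[
|\gamma|\|r^{-s}(H-z)^{-1}\|^2=\|r^{-s}\Im(H-z)^{-1}r^{-s}\|\le C.
\]
Together with \eqref{eq:cacc} this settles $G_1$. Lemma~\ref{lem:weighted} with $k=0$ extends to $\vD(H)$ by Lemma~\ref{lem:sa}. It gives $\|G_2u\|^2\le C\|G_1u\|^2+C\|e(u)\|\|f\|$. Since $\|e(u)\|\le C|\gamma|^{-1}\|f\|$, this settles $G_2$.

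For $G_3$ it suffices to treat a neighborhood of one point $\omega\in K$. Let $\zeta=\zeta(\hat x)$ be smooth, with $0\le\zeta\le1$, equal to $1$ near $\omega$ and supported in $\{|\hat x-\omega|<\eta\}$. Fix $\chi_*\in\Cc((3/4,3))$ equal to $1$ on $[1,2]$, and apply \eqref{eq:cone2} to $v=\chi_*(|x|/R)\zeta u$. In $[H,\chi_*\zeta]u$ the derivative of $\zeta$ pairs only with $\nabla_\perp u$. The derivative of $\chi_*$ produces a term $O(R^{-1})\zeta\nabla u$, which we estimate by \eqref{eq:cacc}. With $A=\{R/2\le|x|\le4R\}$ we obtain for $R\ge R_\eta$
\[
\|\zeta u\|^2_{\{R\le|x|\le2R\}}\le C\eta\|\zeta u\|_A^2+C_\eta\bigl(R\|f\|_A^2+R^{-1}\|\nabla_\perp u\|_A^2+R^{-1}\|u\|_A^2\bigr),
\]
where $C$ is independent of $\eta$.

We multiply by $R^{-1/2}$ and sum over dyadic $R\in[R_\eta,\gamma^{-2}]$. The region $|x|\le2R_\eta$ is controlled by $G_1$. The region $|x|\ge\gamma^{-2}$ contributes at most $|\gamma|\|u\|^2\le|\gamma|^{-1}\|f\|^2$ to $\|r^{-1/4}\zeta u\|^2$. Hence
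\[
\|r^{-1/4}\zeta u\|^2\le C\eta\|r^{-1/4}\zeta u\|^2+C_\eta\bigl(|\gamma|^{-1}\|f\|^2+\|G_1u\|^2+\|G_2u\|^2\bigr).
\]
For small $\eta$ the first term on the right is absorbed.
\end{proof}

\subsection{Proof of asymptotic completeness}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
We argue by induction on $\dim X$. All limits are taken as $t\to+\infty$; the other sign is treated in the same way.

\smallskip\noindent\textit{Step 1.}
We show that \eqref{eq:accel} holds for $H_b$ whenever $X_b\ne\{0\}$. By \eqref{eq:tensor} it is enough to check the corresponding statements for $T_b$ and $H^b$, with the fields $E_b$ and $E^b$. For $T_b$ this follows from the Heisenberg evolution $x_b(t)=x_b-\ii t\nabla_{x_b}+t^2E_b/2$. For $H^b$ with $E^b\ne0$ it is the induction hypothesis.

Let $E^b=0$ and $X^b\ne\{0\}$. Take $\phi\in\vDc(H^b)$ and $\phi(t)=\ee^{-\ii tH^b}\phi$. By Lemma~\ref{lem:sa}, $\|\nabla\phi(t)\|$ is bounded. For $\zeta=r\chi_\rho$, defined on $X^b$, we have
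\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\|\zeta\phi(t)\|^2\Bigr|\le2\|\nabla\zeta\|_\infty\|\zeta\phi(t)\|\|\nabla\phi(t)\|.
\]
Integrating and letting $\rho\to\infty$, we get $\|r\phi(t)\|\le C(1+|t|)$. The claim follows by density.

\smallskip\noindent\textit{Step 2.}
Since $\Sigma$ is finite and contains $E/|E|$, there is a smooth non-negative partition of unity $\zeta_0,\dots,\zeta_L$ on $S$ with the following properties. Each $\zeta_l$ is supported in a cap $\{|y-\omega_l|<\eta_{\omega_l}\}$. Each $\nabla\zeta_l$ vanishes near $\Sigma$. Finally, $\omega_0=E/|E|$ and $\zeta_0=1$ near $\omega_0$.

Put $b_l=b(\omega_l)$ and $J_l=(1-\chi_\rho)\zeta_l(\hat x)$ with $\rho$ large. On $\supp J_l$ the domains $\Omega$ and $\Omega_{b_l}$ coincide, and $H-H_{b_l}=O(r^{-2s})$. So $J_l$ maps $\vD(H_{b_l})$ into $\vD(H)$, and
\[
HJ_l-J_lH_{b_l}=-\nabla J_l\cdot\nabla-\tfrac12\Delta J_l+(H-H_{b_l})J_l.
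\]
For large $|x|$ the vector $\nabla J_l$ is orthogonal to $x$ and of order $r^{-1}$, and it is supported where $\hat x\in K:=\supp\nabla\zeta_l$. Hence the right-hand side has the form $G_1^*B_1G_1+G_3^*B_2G_2$, with bounded matrix-valued functions $B_1$ and $B_2$. By Remark~\ref{rem:inherit}, Proposition~\ref{prop:smooth} applies to both $H$ and $H_{b_l}$. Therefore the limits
\[
Y_l=\slim\ee^{\ii tH_{b_l}}J_l\ee^{-\ii tH},\quad W=\slim\ee^{\ii tH}J_0\ee^{-\ii tH_\as}
\]
exist. Here we have used that $H_{b_0}=H_\as$.

\smallskip\noindent\textit{Step 3.}
Let $\psi\in L^2(\Omega)$ and $\psi(t)=\ee^{-\ii tH}\psi$. For $l\ne0$ the function $J_l$ vanishes on a cone about $E$. So by Step~1
\[
\|J_l\psi(t)\|^2=\langle\psi(t),J_l\ee^{-\ii tH_{b_l}}Y_l\psi\rangle+o(1)\to0.
\]
Also $\chi_\rho\psi(t)\to0$, by Corollary~\ref{cor:ac} and the compactness in Lemma~\ref{lem:sa}. Thus $(1-J_0)\psi(t)\to0$, and consequently
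\begin{equation}\label{eq:asymp}
\|\psi(t)-\ee^{-\ii tH_\as}Y_0\psi\|_X\to0.
\end{equation}
This and Step~1 prove \eqref{eq:accel}.

By Step~1 again, $(1-J_0)\ee^{-\ii tH_\as}\to0$ strongly. Hence $W_+$ exists, equals $W$, and is an isometry. Finally \eqref{eq:asymp} gives $W_+Y_0\psi=\psi$, so $W_+$ is onto.
\end{proof}

\begin{thebibliography}{AIIS2}

\bibitem[AIIS1]{AIIS1}
T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted, \emph{Spectral theory for $1$-body Stark operators}, arXiv:1905.03982.

\bibitem[AIIS2]{AIIS2}
T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted, \emph{New methods in spectral theory of $N$-body Schr\"odinger operators}, arXiv:1804.07874.

\bibitem[AT1]{AT1}
T.~Adachi, H.~Tamura, \emph{Asymptotic completeness for long-range many-particle systems with Stark effect}, J. Math.\ Sci.\ Univ.\ Tokyo \textbf{2} (1995), 77--116.

\bibitem[AT2]{AT2}
T.~Adachi, H.~Tamura, \emph{Asymptotic completeness for long-range many-particle systems with Stark effect. II}, Comm.\ Math.\ Phys.\ \textbf{174} (1996), 537--559.

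\bibitem[AgH]{AgH}
S.~Agmon, L.~H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math.\ \textbf{30} (1976), 1--38.

\bibitem[AvH]{AvH}
J.~E.~Avron, I.~W.~Herbst, \emph{Spectral and scattering theory of Schr\"odinger operators related to the Stark effect}, Comm.\ Math.\ Phys.\ \textbf{52} (1977), 239--254.

\bibitem[FH]{FH}
R.~Froese, I.~Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm.\ Math.\ Phys.\ \textbf{87} (1982), 429--447.

\bibitem[Gra]{Gra}
G.~M.~Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm.\ Math.\ Phys.\ \textbf{132} (1990), 73--101.

\bibitem[Gri]{Gri}
M.~Griesemer, \emph{$N$-body quantum systems with singular potentials}, Ann.\ Inst.\ H. Poincar\'e Phys.\ Th\'eor.\ \textbf{69} (1998), 135--187.

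\bibitem[He]{He}
I.~W.~Herbst, \emph{Unitary equivalence of Stark Hamiltonians}, Math.\ Z.\ \textbf{155} (1977), 55--70.

\bibitem[HMS1]{HMS1}
I.~Herbst, J.~S.~M{\o}ller, E.~Skibsted, \emph{Spectral analysis of $N$-body Stark Hamiltonians}, Comm.\ Math.\ Phys.\ \textbf{174} (1995), 261--294.

\bibitem[HMS2]{HMS2}
I.~Herbst, J.~S.~M{\o}ller, E.~Skibsted, \emph{Asymptotic completeness for $N$-body Stark Hamiltonians}, Comm.\ Math.\ Phys.\ \textbf{174} (1996), 509--535.

\bibitem[IS1]{IS1}
K.~Ito, E.~Skibsted, \emph{Absence of positive eigenvalues for hard-core $N$-body systems}, arXiv:1207.7190.

\bibitem[IS2]{IS2}
K.~Ito, E.~Skibsted, \emph{Spectral theory on manifolds}, arXiv:1602.07488.

\bibitem[Oz]{Oz}
T.~Ozawa, \emph{Non-existence of wave operators for Stark effect Hamiltonians}, Math.\ Z.\ \textbf{207} (1991), 335--339.

\bibitem[RS]{RS}
M.~Reed, B.~Simon, \emph{Methods of modern mathematical physics. IV. Analysis of operators}, Academic Press, New York, 1978.

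\bibitem[Si]{Si}
I.~M.~Sigal, \emph{Stark effect in multielectron systems: nonexistence of bound states}, Comm.\ Math.\ Phys.\ \textbf{122} (1989), 1--22.

\bibitem[Sk]{Sk}
E.~Skibsted, \emph{Absolute spectral continuity for $N$-body Stark Hamiltonians}, Ann.\ Inst.\ H. Poincar\'e Phys.\ Th\'eor.\ \textbf{61} (1994), 223--243.

\bibitem[Ta1]{Ta1}
H.~Tamura, \emph{Scattering theory for $N$-particle systems with Stark effect: asymptotic completeness}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{29} (1993), 869--884.

\bibitem[Ta2]{Ta2}
H.~Tamura, \emph{Spectral analysis for $N$-particle systems with Stark effect: nonexistence of bound states and principle of limiting absorption}, J. Math.\ Soc.\ Japan \textbf{46} (1994), 427--448.

\bibitem[Yaf1]{Yaf1}
D.~R.~Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm.\ Math.\ Phys.\ \textbf{154} (1993), 523--554.

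\bibitem[Yaf2]{Yaf2}
D.~R.~Yafaev, \emph{Mathematical scattering theory. General theory}, Transl.\ Math.\ Monogr.\ \textbf{105}, Amer.\ Math.\ Soc., Providence, 1992.

\bibitem[Yaj]{Yaj}
K.~Yajima, \emph{Spectral and scattering theory for Schr\"odinger operators with Stark effect}, J. Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ \textbf{26} (1979), 377--390.

\end{thebibliography}
\end{document}
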